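\documentclass[12pt]{article}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cZ}{\mathcal Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\err}{\mathrm{err}}

\title{The order of uniquely cycle-saturated graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is {\it uniquely $C_t$-saturated} if it has no $t$-cycle but acquires
exactly one when any missing edge is added.  Wenger and West showed that for
each $t\ge6$ only finitely many such graphs exist, without giving an explicit
bound, and they conjectured that none has $t$ or more vertices.  We prove the
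following:
(1) For $t\ge6$, every uniquely $C_t$-saturated graph has fewer than $3(t-1)^2$
vertices.
(2) As $t\to\infty$, every uniquely $C_t$-saturated graph has at most
$t^{1+o(1)}$ vertices.
Any smaller exponent in (2) would prove the conjecture for all large $t$.  The
conjecture itself remains open.
\end{abstract}

\section{Introduction}
A graph $G$ is {\it $F$-saturated} if it contains no copy of $F$, while joining
any two nonadjacent vertices creates one.  Erd\H os, Hajnal, and Moon~\cite{EHM}
found the $K_t$-saturated graphs with the fewest edges, and in those graphs the
new copy is always unique.  A graph with this stronger property is
{\it uniquely $F$-saturated}.  Such graphs have been studied when $F$ is a
complete graph~\cite{HS}, a tree~\cite{BCFGH}, or a cycle $C_t$.

Complete graphs of order less than $t$ are uniquely $C_t$-saturated for lack of
missing edges, so an example is called {\it nontrivial} when its order is at
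least $t$.  Cooper, Lenz, LeSaulnier, Wenger, and West~\cite{CLLWW} classified
the examples for $t=3$ and $t=4$.  Wenger and West~\cite{WW} showed that the
nontrivial examples for $t=5$ are friendship graphs.  Their main theorem states
that for each $t\ge6$ the number of examples is finite, and they expected more.

\begin{conjecture}[\cite{WW}]\label{conj}
If $t\ge6$, then every uniquely $C_t$-saturated graph has fewer than $t$
vertices.
\end{conjecture}

They proved this for $t\in\{6,7\}$ and reported a proof for $t=8$.
Khan~\cite{Khan} recently settled $t=9$ with the aid of a computer.  For general
$t$, the finiteness theorem appears to be the only known restriction on the
order.  Its proof gives no explicit bound, and it takes an exponential at each
step of an induction whose length grows with $t$.  We obtain a quadratic bound
for all $t$ and an almost linear bound for large $t$.

\begin{theorem}\label{thm:quad}
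For $t\ge6$, every uniquely $C_t$-saturated graph has fewer than $3(t-1)^2$
vertices.
\end{theorem}

\begin{theorem}\label{thm:main}
For each $\varepsilon>0$ there exists $t_0$ such that for $t\ge t_0$, every
uniquely $C_t$-saturated graph has at most $t^{1+\varepsilon}$ vertices.
\end{theorem}

Thus Conjecture~\ref{conj} holds up to a factor $t^{o(1)}$ in the number of
vertices.  We do not prove the conjecture for any new value of $t$, and we give
no rate for the term $o(1)$.

The problem resembles a conjecture of Kotzig~\cite{Kot}: for $k\ge3$, no graph
with at least two vertices has exactly one path of length $k$ joining each pair
of vertices.  Forbidding even cycles with long pendant paths is a basic tool
there and in~\cite{WW}, and a bound on the circumference is a step in
Kostochka's proof~\cite{Kos} of Kotzig's conjecture for $k\le20$.  We use both
ideas, together with the path rotations of P\'osa~\cite{Posa} and
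Thomason~\cite{Tho}.

Section~\ref{Sec:Lemmas} contains structural lemmas.  In Section~\ref{Sec:quad}
we count rotations and prove Theorem~\ref{thm:quad}.  In Section~\ref{Sec:cover}
we show that in a graph violating Theorem~\ref{thm:main}, a positive fraction of
the vertices lie on $(t+1)$-cycles.  In Section~\ref{Sec:few} we show that there
are only $t^{o(1)}$ such cycles, which completes the proof.

\section{Structural lemmas}\label{Sec:Lemmas}

Throughout, $t\ge6$ and $k=t-1$.  We write $|P|$ for the length of a path or
cycle $P$.  As in~\cite{WW}, a {\it $t$-path} is a path with $t$ vertices, and
hence of length $k$.  A {\it chordal path} of a cycle is a path of length at
least $2$ that meets the cycle exactly in its two endpoints.  A {\it pendant
path} of a cycle meets it exactly in one endpoint.  We write $N(v)$ and $N[v]$
for the open and closed neighborhoods of $v$, and $d(v)$ for its degree.

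In a uniquely $C_t$-saturated graph, no $t$-path joins adjacent vertices, and
exactly one joins nonadjacent vertices $x$ and $y$.  We denote it by $P(x,y)$,
directed from $x$ to $y$.  Passing to a subpath of length $k$ yields the
following.

\begin{observation}\label{replace}
In a uniquely $C_t$-saturated graph, let $R$ be a subpath of a path $Q$, with
$|R|\le k\le|Q|$.  Replacing $R$ by a different path with the same endpoints and
the same length cannot turn $Q$ into a path.
\end{observation}

We need three facts from \cite[Lemmas 2.2--2.4, 2.6, and 2.10]{WW}.

\begin{lemma}[\cite{WW}]\label{WW}
Let $G$ be a nontrivial uniquely $C_t$-saturated graph.
\begin{itemize}
\item[(a)] Every block of $G$ is uniquely $C_t$-saturated.  Complete blocks have
at most three vertices and are pairwise disjoint.
\item[(b)] For $m\le k$, no $2m$-cycle has a pendant path of length at least
$k-m$.
\item[(c)] $G$ has an even cycle of length at most $2k-4$.
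\end{itemize}
\end{lemma}

\begin{lemma}\label{common}
In a uniquely $C_t$-saturated graph, two nonadjacent vertices have at most one
common neighbor.  Hence a $2$-connected nontrivial example has no dominating
vertex.
\end{lemma}

\begin{proof}
Let $b$ and $b'$ be common neighbors of nonadjacent vertices $a$ and $c$, and
let $P=P(a,c)$.  If neither lies on $P$, then $P-c$ is a pendant path of a
$4$-cycle, contrary to Lemma~\ref{WW}(b).  Otherwise, let $u$ be the vertex of
$P$ just before the first vertex of $\{b,b'\}$ on $P$, and let $v$ be the vertex
just after the last.  Follow $P$ back from $u$ to $a$, go to $c$, and follow $P$
back from $c$ to $v$.  If only one of $b,b'$ lies on $P$, then we can go from
$a$ to $c$ through either of them.  If both do, then we can go through the
portion of $P$ between them in either direction.  In both cases two $t$-paths
join $u$ and $v$.

If $G$ is $2$-connected and not complete, and $b$ is dominating, then $G-b$ has
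an induced path on three vertices.  Its endpoints have two common neighbors.
\end{proof}

\begin{corollary}\label{block}
A nontrivial uniquely $C_t$-saturated graph has exactly one block $B$ that is
not complete, and its order is at most $3|V(B)|$.
\end{corollary}

\begin{proof}
Such a block exists by Lemma~\ref{WW}(a).  Suppose that $B'$ is another, and let
$v$ be the vertex of $B$ nearest to $B'$.  By Lemma~\ref{common}, $v$ starts a
$t$-path in $B$.  This extends to a pendant path of the even cycle in $B'$ given
by Lemma~\ref{WW}(c), which is forbidden.  Hence the other blocks are disjoint
edges and triangles, each meeting $B$.
\end{proof}

From now on, {\it $G$ is a $2$-connected nontrivial uniquely $C_t$-saturated
graph with $n$ vertices}.

\begin{lemma}\label{length}
Every cycle in $G$ has length less than $2k$, and every path has length less
than $3k$.
\end{lemma}

\begin{proof}
Let $Q$ be a path or cycle.  Among the even cycles of length at most $2k$,
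choose $C$ with the fewest edges outside $Q$, and let $|C|=2m$.  By
Lemma~\ref{WW}(b), $m<k$ and pendant paths of $C$ have length less than $k-m$.
An {\it excursion} is a subpath of $Q$ that is a chord or chordal path of $C$.
Its length is at most $k-m$.

Suppose that $F_1$ and $F_2$ are distinct excursions.  Each arc of $C$ joining
the endpoints of $F_i$ has an edge outside $Q$, since otherwise it would form
with $F_i$ a cycle properly contained in $Q$.  By the choice of $C$, the cycles
formed by $F_i$ with these arcs are therefore odd.  If the endpoints of $F_1$
and $F_2$ do not alternate on $C$, then substitute $F_1$ and $F_2$ for
edge-disjoint arcs of $C$.  If they alternate, then they cut $C$ into four arcs;
combine $F_1$ and $F_2$ with two opposite arcs, omitting an edge outside $Q$.
In both cases we obtain an even cycle of length at most $2(k-m)+2m$ with fewer
edges outside $Q$.  Hence there is at most one excursion.

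If $Q$ is a cycle meeting $C$ at least twice, then $|Q|\le(k-m)+2m<2k$.  If $Q$
is a path meeting $C$, then $|Q|\le3(k-m)+2m<3k$.  In the remaining cases, some
pendant path of $C$ has length at least $|Q|/2$, so $|Q|<2k$.
\end{proof}

Thus Lemma~\ref{WW}(b) applies to every even cycle in $G$.

\begin{lemma}\label{theta}
(a) If three internally disjoint paths with the same endpoints have lengths
$a\le b\le c$, then $2a+b+c\le2k$.
(b) Any two $(k+2)$-cycles have at least two common vertices.
\end{lemma}

\begin{proof}
(a) Two of the paths form an even cycle.  The third, less an endpoint, is a
pendant path of it.  Apply Lemma~\ref{WW}(b).

(b) Suppose that $Z$ and $Z'$ share at most one vertex.  By Lemma~\ref{WW}(b),
they are odd.  Two disjoint paths join $Z$ to $Z'$, one of them trivial if the
cycles meet.  With suitable arcs of $Z$ and $Z'$, they form an even cycle $C$.
The two unused arcs have total length at least $2k+4-|C|$, so $C$ has a pendant
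path of length at least $k+1-|C|/2$.
\end{proof}

\begin{lemma}\label{outside}
Let $Z$ be a cycle with $|Z|\ge k$, and let $H$ be a component of $G-V(Z)$.
Each vertex of $Z$ has at most two neighbors in $H$, and $H$ contains at most
one cycle.
\end{lemma}

\begin{proof}
For $w\in V(Z)$, the subgraph $H+w$ induced by $V(H)\cup\{w\}$ has no even
cycle, since $Z$ would supply a long pendant path.  This implies the first
statement, and it shows that every cycle in $H$ is an odd block of $H$.

Suppose that $Z_1$ and $Z_2$ are cycles in $H$, with $|Z_1|\le|Z_2|$.  Let $R$
be a shortest path in $H$ joining them, with endpoints $r_i\in V(Z_i)$.  Let
$S_i$ be a shortest path in $G-r_i$ from $Z_i-r_i$ to $Z$, starting at $s_i$.
Since $Z_1$ and $Z_2$ are blocks of $H$, the paths $S_1,R,S_2$ are disjoint
within $H$, and $S_i$ avoids $Z_{3-i}$.  We can join them by either arc of each
cycle, which gives lengths of both parities.  As $H+w$ has no even cycle, $S_1$
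and $S_2$ end at different vertices of $Z$.  Using the longer arcs yields a
chordal path of $Z$, which has length less than $k$ by Lemma~\ref{theta}(a).
Hence $\ell<k$, where $\ell=|R|+(|Z_1|+|Z_2|)/2$.

Choose $z\in V(Z_2)$ so that the lengths of the two arcs from $r_2$ to $z$
differ by the same odd amount as those from $s_1$ to $r_1$.  Now two paths of
length $\ell$ join $s_1$ to $z$.  Both extend along $S_1$ and around $Z$,
contrary to Observation~\ref{replace}.
\end{proof}

A vertex is {\it simplicial} if its neighbors are pairwise adjacent.

\begin{lemma}\label{simp}
Let $y$ be a simplicial vertex.
\begin{itemize}
\item[(a)] If $x\notin N[u]$ for all $u\in N(y)$, then $P(x,u)$ avoids $y$ for
some $u\in N(y)$.
\item[(b)] If $y'$ is also simplicial, then $N[y]\cap N[y']\ne\varnothing$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $y$ lies on $P(x,u)$, then moving $y$ to the end of the path yields
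$P(x,y)$, with last edge $uy$.  This can happen for only one $u$.

(b) Suppose not.  By (a) with $x=y'$, the graph $G^*=G-y-y'$ has a path
$P=\langle p_0,\ldots,p_{k-1}\rangle$ from some $u\in N(y)$ to some
$u'\in N(y')$.  Choose $v\in N(y)-\{u\}$ and $v'\in N(y')-\{u'\}$.  It suffices
to find a path of length $k-1$ in $G^*$ containing both $uv$ and $u'v'$, since
inserting $y$ or $y'$ then gives two $t$-paths with the same endpoints.

Since $y$ and $y'$ are simplicial, $G^*$ is $2$-connected.  Hence it has a path
$E$ that starts with the edge $uv$ and next meets $P$ at its endpoint $p_i$,
where $i>0$.  Similarly, it has a path $E'$ that starts with $u'v'$ and next
meets $P$ at its endpoint $p_j$, where $j<k-1$.  If $E$ and $E'$ share an
internal vertex, then there is a path $\langle u,v,\ldots,v',u'\rangle$ that
forms a cycle with $P$.  By Lemma~\ref{length}, applied after inserting $y$ and
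$y'$, this path has length less than $k-1$.  Extending it along $P$ gives the
desired path.  We may thus assume that $E$ and $E'$ share no internal vertex.

If $|E|\ge2$, then $E\cup\langle p_0,\ldots,p_i\rangle$ is a cycle, which we can
make even by inserting $y$ if necessary.  It has the pendant path
$\langle p_i,\ldots,p_{k-1},y'\rangle$, so $(|E|+i)/2+k-i<k$.  Thus $|E|=1$ or
$|E|<i$.  Similarly, $|E'|=1$ or $|E'|<k-1-j$.

If $i\le j$, then follow $P$ from $p_{i-1}$ to $p_0$, then $E$, then $P$ to
$p_j$, then $E'$, and finally $P$ to $p_{j+1}$.  This path has length at least
$k-1$.  Its portion from $p_0$ to $p_{k-1}$ contains $uv$ and $u'v'$ and has
length at most $k-1$, as needed.

Now suppose $j<i$.  If $j=0$ and $i=k-1$, then $E\cup E'$ is a cycle.  It can be
made even using $y$, and it has the forbidden pendant path $P-u'$.  Hence by
symmetry we may assume $j\ge1$, and so $|E|<i$.  Follow $P$ from $p_{i-1}$ to
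$p_j$, then $E'$, then $P$ to $p_i$, then $E$, and finally $P$ to $p_{j-1}$.
This path has length at least $k-1$, and its portion from $v'$ to $u$ has length
$k-i+|E|\le k-1$.
\end{proof}

\section{Rotations and a quadratic bound}\label{Sec:quad}

Let $P=P(x,y)$.  The {\it stem} of $P$ is $P-y$.  A {\it return} of $P$ is a
path $R$ from $y$ to another vertex $w$ of $P$ that has no edge or internal
vertex in $P$.  A return of length $1$ is a {\it back edge}.  The graph
$P\cup R$ consists of a path from $x$ to $w$ and a cycle through $w$.  Starting
at $x$, going around this cycle in the other direction, and stopping after $k$
steps yields another $t$-path $P'$.  The unused edges form a return $R'$ of $P'$
to $w$, with $|R'|=|R|$.  This {\it rotation} is an involution on the pairs
$(P,R)$.

We regard the initial segments of the $t$-paths from $x$ as the nodes of a tree
rooted at $x$.  The paths $P$ and $P'$ pass through different children of the
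node that ends at $w$.

\begin{lemma}\label{back}
Let $\cP$ be a nonempty family of $t$-paths from $x$ that is closed under
rotation along back edges.  If its members have $A$ distinct stems, then
altogether they have fewer than $2A$ back edges.
\end{lemma}

\begin{proof}
The initial segments of the stems form a tree with $A$ leaves.  Charge the back
edge $yw$ of $P(x,y)$ to the initial segment of the rotated path that ends with
$w,y$.  This node of the tree determines $y$ and $w$, and it has a sibling.  In
a rooted tree with $A$ leaves, at most $2(A-1)$ nodes have siblings.
\end{proof}

\begin{lemma}\label{returns}
For each vertex $x$ and each $j\le k$, the $t$-paths from $x$ have altogether at
most $2n\log_2n$ returns of length $j$.
\end{lemma}

\begin{proof}
A $t$-path $P$ has at most one return $R$ of length $j$ to a given vertex $w$.
Indeed, deleting from $P\cup R$ the edge of $P$ that leaves $w$ yields a path of
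length at least $k$, and Observation~\ref{replace} applies.

Call a node {\it light} if at most half of the $t$-paths through its parent pass
through it.  Of two paths related by a rotation at $w$, at least one enters a
light node immediately after $w$.  There are fewer than $n$ paths, and each
passes through at most $\log_2n$ light nodes.
\end{proof}

\begin{lemma}\label{longcycle}
If $n>2k$, then $G$ has a cycle of length at least $k$.
\end{lemma}

\begin{proof}
Suppose not.  Every vertex of degree $2$ is simplicial, since otherwise the
$t$-path joining its neighbors completes a $(k+2)$-cycle.

Let $\langle x_0,\ldots,x_K\rangle$ be a longest path, so $K\ge k$.  Consider
the longest paths that start with $x_0,\ldots,x_{K-k}$, and let $\cP$ consist of
their final $t$-paths.  If $y$ ends a member of $\cP$, then all neighbors of $y$
lie on that member, since $G$ has no longer path and no long cycle.  Thus the
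member has $d(y)-1$ back edges.  As $\cP$ is closed under rotation along back
edges, Lemma~\ref{back} yields $d(y)=2$ for some such $y$.  Repeating this at
the other end yields a longest path $\langle y,v,\ldots,v',y'\rangle$ with
$d(y)=d(y')=2$.

The vertices $y$ and $y'$ are nonadjacent, so they have a common neighbor $w$,
by Lemma~\ref{simp}(b).  It lies on the path.  Also $w\notin\{v,v'\}$, since
there is no $K$-cycle.  Let $w^-$ and $w^+$ be the neighbors of $w$ on the path.
From $\langle w^-,\ldots,v,y,w,y',v',\ldots,w^+\rangle$ we can omit either $y$
or $y'$, so Observation~\ref{replace} forces $K=k$.  Now Lemma~\ref{simp}(a)
shows that every vertex lies in $N(v)\cup N(w)$.  By Lemma~\ref{common}, every
vertex ends a $t$-path, which contains all its neighbors because $K=k$.  Hence
$n\le2k$.
\end{proof}

With Corollary~\ref{block}, the next lemma proves Theorem~\ref{thm:quad}.

\begin{lemma}\label{quad}
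The graph $G$ has fewer than $k^2$ vertices, maximum degree at most $5k$, and
fewer than $2k^{11}$ paths of length at least $k$.
\end{lemma}

\begin{proof}
For the first two statements we may assume $n>2k$.  Let $D$ be a longest cycle
and let $L=|D|$, so $k\le L<2k$.  Let $R$ be a chordal path of $D$ of length
$\ell$, with endpoints $u$ and $v$ that split $D$ into arcs $A$ and $B$.  Since
$D$ is longest, $|A|,|B|\ge\ell$.  Hence $\ell\le k/2$, by Lemma~\ref{theta}(a).

Start at the neighbor of $u$ on $A$, follow $A$ to $v$, follow $R$ to $u$, and
follow $B$ to the neighbor of $v$.  The number of $t$-paths that lie in this
path and contain $R$ is
\[
\min\{|A|,\ |B|,\ k-\ell+1,\ L-k+\ell-1\}\ \ge\ \ell-1 .
\]
Interchanging $A$ and $B$ yields as many others.  Each of these $t$-paths
determines $R$ and joins two nonconsecutive vertices of $D$.  Summing over all
chordal paths, we have $2\sum(|R|-1)\le L(L-3)/2$.  Every vertex outside $D$ is
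internal to a chordal path, so $n\le L+L(L-3)/4<k^2$.

Next orient $D$ and fix $u\in V(D)$.  For each neighbor of $u$ outside $D$,
choose a chordal path that starts at $u$ and passes next through that neighbor.
Suppose that two of them, $R$ and $R'$, end at $v$ and $v'$, lying $a$ and $a'$
steps after $u$, with $a\le a'$ and $a+|R|=a'+|R'|$.  Follow $D$ from the
successor of $u$ to $v'$, then $R'$, and then $D$ backward to the successor of
$v'$.  This path has length at least $k$, and $R$ can replace its portion from
$v$ to $u$, contrary to Observation~\ref{replace}.  Hence the values $a+|R|$ are
distinct, and $d(u)\le 2L+k/2\le5k$.  If instead $u$ lies in a component $H$ of
$G-V(D)$, then Lemma~\ref{outside} yields
$d(u)-2\le\sum_{z\in V(H)}(d(z)-2)\le2L$.

Finally, a path of length $\ell$ with $k\le\ell<3k$ is determined by $\ell$ and
its vertices in positions $0$, $k$, $\ell-k$, $\ell$, and (if $\ell\ge2k$) $2k$.
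By Lemma~\ref{length}, there are at most $2kn^5$ paths of length at least $k$.
\end{proof}

\section{Vertices on $(t+1)$-cycles}\label{Sec:cover}

In this section we fix $\varepsilon>0$, assume $n\ge k^{1+\varepsilon}$, and let
$k\to\infty$.  Let $X$ be the vertex set of a longest cycle, so $k\le|X|<2k$.
Let $Y=V(G)-X$ and $n'=|Y|=n-o(n)$.  Let $\tau=k^{\varepsilon/2}$, so
$\tau k=o(n)$ and $\log^2n=o(\tau)$.  Let $s$ be the number of vertices of
degree at most $3$.  We write $\err$ for any quantity of the form $O(s)+o(n)$,
with bounds that do not depend on the vertices under discussion.

An {\it exit} for a vertex $a$ is a pair $(y,w)$ such that $y\notin N[a]$,
$w\in N(y)$, and $w$ is not on $P(a,y)$.

\begin{lemma}\label{exits}
For every vertex $a$, the number of exits $(y,w)$ with $w\in X$ is at most
$\err$.
\end{lemma}

\begin{proof}
Let $S$ be a largest set of vertices that meets at most $\frac74|S|$ edges.
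Since $S$ meets at least $2|S|-s$ edges, $|S|\le4s$.  In $G'=G-S$, every
nonempty vertex set $U$ meets more than $\frac74|U|$ edges.  The vertices of $X$
that lie in $S$ or have degree less than $\tau$ in $G'$ have total degree at
most $\tau|X|+14s$ in $G$, so we may ignore them.

Consider any other exit $(y,w)$.  Let $P=P(a,y)$, and let $H$ be the component
of $G-V(P)$ containing $w$.  By Lemma~\ref{WW}(b), $H+y$ has no even cycle.
Hence $w$ has at most two neighbors in each component of $H-w$, and $y$ has
neighbors in at most one of these components.

Let $K$ be a component of $H-w$ containing a neighbor $z$ of $w$ in $G'$.  Let
$B_r$ be the ball of radius $r$ about $z$ in $K\cap G'$.  If no vertex of $B_r$
has a neighbor on $P$, then all edges of $G'$ meeting $B_r$ lie within
$B_{r+1}\cup\{w\}$.  This set induces no even cycle, so it induces at most
$\frac32|B_{r+1}|$ edges.  Thus $|B_{r+1}|\ge\frac76|B_r|$.  It follows that some
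vertex of $K$ within distance $O(\log n)$ of $z$ in $K$ has a neighbor on $P$.

With at most one exception, each such $K$ therefore yields a return of $P$ that
starts with $yw$ and has length $O(\log n)$.  So does each neighbor of $w$ on
$P-y$.  This gives at least $\tau/3$ returns for each exit.  By
Lemma~\ref{returns}, the number of these exits is $O(n\log^2n/\tau)=o(n)$.
\end{proof}

\begin{lemma}\label{lowdeg}
$s=\Omega(n)$.
\end{lemma}

\begin{proof}
For any vertex $a$ and any $y\in Y-N[a]$, call $(a,y)$ {\it entering} if the
last edge of $P(a,y)$ comes from $X$.  An entering pair $(a,y)$ is {\it crowded}
if at least $\tau$ entering pairs $(a,y')$ have paths with the same stem as
$P(a,y)$.  Otherwise, it is {\it lonely}.  Let $c(a)$ and $l(a)$ count the
crowded and lonely pairs with first entry $a$.  Among the back edges of the
$t$-paths from $a$, let $b(a)$ count those that go from an endpoint in $Y$ to
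$Y$, and let $f(a)$ count those that go from an endpoint in $X$ to $Y$.

Let $e$ be the number of edges joining $X$ and $Y$.  Let $i$ be the number of
isolated vertices of $G[Y]$, and let $\xi=\sum_{y\in Y}\max\{d(y)-4,0\}$.  By
Lemma~\ref{outside}, $G[Y]$ has at most $n'-i$ edges, so
\begin{equation}\label{e0}
e\ge2n'+\xi+2i-2s .
\end{equation}

Fix $a$.  Only $O(k)$ of the $e$ edges have their endpoint in $Y$ in $N[a]$.
Indeed, $d(a)\le5k$, and each $w\in X-\{a\}$ has at most two common neighbors
with $a$ in $Y$, by Lemmas~\ref{common} and~\ref{outside}.  Each other edge
$yw$, with $y\in Y$, is the last edge of $P(a,y)$, is a back edge of it, or
gives an exit.  By Lemma~\ref{exits}, the $t$-paths from $a$ thus have at least
$e-c(a)-l(a)+b(a)+f(a)-\err$ back edges.  They have at most
$|X|+n'-c(a)+c(a)/\tau$ stems.  Lemma~\ref{back} now yields
$e-2n'+b(a)+c(a)+f(a)\le l(a)+\err$.  In particular, $e=O(n)$ and
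$\sum_{y\in Y}d(y)=O(n)$.  By \eqref{e0},
\begin{equation}\label{e1}
\xi+2i+b(a)+c(a)+f(a)\le l(a)+\err .
\end{equation}

If $x\in N(a)$, then each stem from $a$ that avoids $x$ extends to a $t$-path
from $x$.  At most $|X|$ of these stems end in $X$.  Hence
\begin{equation}\label{e2}
\text{for $x\in N(a)$, at most $\tau|X|=o(n)$ lonely pairs $(a,y)$ have
$x\notin P(a,y)$.}
\end{equation}

Let $b$, $c$, and $f$ denote the sums of $b(a)$, $c(a)$, and $f(a)$ over
$a\in Y$.  We first count the lonely pairs $(a,y)$ with $a\in Y$.  By
\eqref{e2}, only $o(n^2)$ of them have a neighbor of $a$ off the path.  If the
second vertex of $P(a,y)$ is in $Y$, then $(y,a)$ is not entering, so there are
at most $n'^2/2$ pairs of this kind.  In every remaining pair, $a$ is isolated
in $G[Y]$, or $P(y,a)$ has a back edge counted by $b(y)$.  Thus
$\sum_{a\in Y}l(a)\le n'^2/2+in'+b+o(n^2)$.  Summing \eqref{e1} over $Y$ gives
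\begin{equation}\label{e3}
\xi n'+c+f\le n'^2/2+n\cdot\err .
\end{equation}

Next we count the triples $(x,w,y)$ with $x,y\in Y$, $w\in X$, and $wy\in E(G)$.
By \eqref{e0}, there are at least $2n'^2-n\cdot\err$.  At most $5ke=o(n^2)$ have
$x$ adjacent to $w$, and at most $|X|n'=o(n^2)$ have $yw$ as the last edge of
$P(x,w)$.  Exactly $f$ have $wy$ as a back edge of $P(x,w)$.  In all other
triples, $y$ is off $P(x,w)$.  Deleting $x$ and appending $y$ then yields
$P(a,y)$ for some $a\in N(x)$.  The pair $(a,y)$ is entering, its path avoids
$x$, and $(x,a,y)$ determines the triple.

By \eqref{e2}, the pair $(a,y)$ is lonely for only $o(n^2)$ triples.  The number
of triples in which it is crowded and $a\in Y$ is at most
$\sum_{a\in Y}(d(a)-1)c(a)\le3c+\xi n'$.  By \eqref{e1}, the number in which it
is crowded and $a\in X$ is at most
\[
\sum_{a\in X}|N(a)\cap Y|\,c(a)\le\sum_{a\in X}|N(a)\cap Y|\,l(a)+n\cdot\err .
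\]
The last sum counts the triples $(x,a,y)$ with $a\in X$, $x\in N(a)\cap Y$, and
$(a,y)$ lonely.  The vertex $x$ is off $P(a,y)$ in $o(n^2)$ of them, by
\eqref{e2}, and it is the second vertex of $P(a,y)$ in at most $|X|n'$.  In the
others, $ax$ is a back edge counted by $f(y)$.  Hence the sum is at most
$f+o(n^2)$.

Combining these counts with \eqref{e3}, we obtain
\[
2n'^2\le2f+3c+\xi n'+n\cdot\err\le\tfrac32n'^2+n\cdot\err .
\]
Since $\err=O(s)+o(n)$, this requires $s=\Omega(n)$.
\end{proof}

\begin{lemma}\label{cover}
There are $\Omega(n)$ vertices that lie on $(k+2)$-cycles.
\end{lemma}

\begin{proof}
Call a vertex {\it removable} on a $k$-cycle if its two neighbors on that cycle
are adjacent.  Suppose that $y$ has degree at most $3$, is not simplicial, and
lies on no $(k+2)$-cycle.  Every $t$-path joining two neighbors of $y$ then
passes through $y$.  Hence $d(y)=3$, and such a path has the form
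$\langle c,y,a,\ldots,b\rangle$, where $N(y)=\{a,b,c\}$.  Rotation gives the
$t$-path $\langle c,y,b,\ldots,a\rangle$.  If $a$ and $b$ were nonadjacent, then
the same argument for $P(a,b)$ would give a $t$-path that starts with $a,y$ or
$b,y$ and ends at $c$.  This contradicts uniqueness, so $y$ is removable on a
$k$-cycle.

In particular, a vertex of degree at most $3$ in no triangle lies on a
$(k+2)$-cycle.  Also, by Lemmas~\ref{simp}(b) and~\ref{quad}, only $O(k)$
vertices of degree at most $3$ are simplicial.  Fix a vertex $x$ with
$d(x)\le3$.  We consider two cases.

{\bf Case 1:} {\it For some $k$-cycle $Z$, the set $W=V(G)-V(Z)$ is
independent.}
Let $e_Z$ be the number of edges induced by $V(Z)$.  There are
$\sum_{y\in W}d(y)+2e_Z$ ordered pairs $(y,w)$ with $w\in V(Z)$ and $y\in N(w)$.
Of these, $O(k)$ have $y\in N[x]$.  At most $n$ give the last edge of $P(x,y)$,
and at most $2n$ give back edges.  The rest are exits for $x$.  An exit is
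determined by $w$ and the second vertex of $P(x,y)$, so there are at most $3k$.
Hence $\sum_{y\in W}(d(y)-3)+2e_Z\le O(k)$.

In $W$, let $r$ count the vertices in triangles, let $h$ count those of degree
at least $4$, and let $g$ count those of neither type.  Lemma~\ref{common} gives
$r\le e_Z$, so $(h-g-r)+2r\le O(k)$.  Thus $|W|\le g+h+r\le2g+O(k)$, and the $g$
vertices suffice.

{\bf Case 2:} {\it For every $k$-cycle $Z$, the graph $G-V(Z)$ has an edge.}
By Lemma~\ref{lowdeg}, it suffices to show that fewer than $s/2$ vertices of
degree $3$ are removable on $k$-cycles.  Suppose otherwise.

Each $k$-cycle $Z$ has a pendant path of length $2$, which continues around $Z$
to form a path of length $k+1$.  Apart from the first and last vertices of $Z$
on this path, any removable vertex can be omitted to obtain a $t$-path with the
same endpoints.  Hence $Z$ has at most three removable vertices, and there are
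$\Omega(n)$ cycles of length $k$.

By Lemma~\ref{outside}, at least $\sum_{z\notin V(Z)}(d(z)-2)=\Omega(n)$ edges
leave each such cycle $Z$.  If $zw$ is one of them and $ww'\in E(Z)$, then
$\langle z,w,w'\rangle$ determines $Z$, since $P(z,w')-z$ runs around $Z$.
Hence $\sum_wd(w)^2=\Omega(n^2)$.  On the other hand, classifying the pairs
$(y,w)$ with $w\in X$ as in Case~1, and using Lemma~\ref{exits} for the exits,
shows that $\sum_{w\in X}d(w)=O(n)$.  By Lemma~\ref{outside}, $G$ therefore has
$O(n)$ edges.  Thus $\sum_wd(w)^2=O(kn)=o(n^2)$, a contradiction.
\end{proof}

\section{Few $(t+1)$-cycles}\label{Sec:few}

Let $\cZ$ be the set of $(k+2)$-cycles in $G$, and let $q=|\cZ|$.  No two
members of $\cZ$ share a path of length $2$, since the rest of each is a
$t$-path.  We will show that if $q$ is large, then rotating one member along
segments of the others produces too many long paths.  To avoid losing length, we
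always add a segment at least as long as the one just deleted.

Let $\mu(v)$ be the number of members of $\cZ$ that contain $v$.  A {\it visit}
is a pair $(Z,v)$ with $Z\in\cZ$, $v\in V(Z)$, and $\mu(v)\ge2$.  Let $M$ be the
number of visits.

\begin{lemma}\label{visits}
If $q\ge2$, then $M>0$, and the average of $\mu(v)$ over all visits $(Z,v)$ is
at least $q/14$.
\end{lemma}

\begin{proof}
Fix $D\in\cZ$, and let $\sigma=\sum_{v\in V(D)}(\mu(v)-1)$.  By
Lemma~\ref{theta}(b), every other member meets $D$.  Hence $M>0$, and deleting
$V(D)$ breaks the other members into at most $\sigma$ paths in total.  By
Lemma~\ref{outside}, deleting at most one edge from each component of $G-V(D)$
leaves a forest.  This cuts the paths into at most $2\sigma$ pieces.

Root each tree of the forest.  For $v\notin V(D)$, at most one member of $\cZ$
contains the path consisting of $v$, its parent, and its grandparent.  For every
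other member through $v$, the vertex $v$ is the top vertex of its piece or a
child of that vertex.  A piece has at most three such vertices.  Hence the sum
of $\mu(v)-1$ over all $v$ with $\mu(v)\ge2$ is at most $7\sigma$, and
$M\le14\sigma$.  Summing over $D$ gives $qM\le14\sum_v\mu(v)(\mu(v)-1)$.
\end{proof}

\begin{theorem}\label{few}
For each $\varepsilon>0$, we have $q<k^{\varepsilon}$ when $k$ is sufficiently
large.
\end{theorem}

\begin{proof}
Suppose that there is a sequence of graphs with $k\to\infty$ and
$q\ge k^\varepsilon$.  All limits are taken along this sequence, and
{\it almost surely} means with probability $1-o(1)$.

\medskip
{\bf Hubs and links.}
After passing to a subsequence, the distribution of $\mu(v)/q$ for a uniformly
random visit converges to a measure $\lambda$ on $[0,1]$.  By
Lemma~\ref{visits}, $\lambda((0,1])\ge1/14$.  Let $\gamma=\gamma(k)$ tend to $0$
so slowly that $\gamma\ge1/\log k$ and the proportion of visits with
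$\mu(v)\ge\gamma q$ tends to $\lambda((0,1])$.  Call $v$ a {\it hub} if
$\mu(v)\ge\gamma q$.  The number $M'$ of visits to hubs is at least $M/15$ for
large $k$.  The choice of $\gamma$ also ensures that
\begin{equation}\label{tight}
\text{whenever $\delta\to0$, only $o(M')$ visits to hubs have $\mu(v)<\delta q$.}
\end{equation}

A {\it link} is a member $Z$ of $\cZ$ together with a directed segment of $Z$
from one hub to the next.  (If $Z$ has only one hub, then the segment goes all
the way around.)  Each hub $v$ starts $2\mu(v)$ links, and there are $2M'$ links
in all.  A link is {\it clean} if its interior meets at most $\sqrt\gamma\,q$
other members of $\cZ$.  By Lemma~\ref{theta}(b), a clean link has distinct
endpoints.  Each visit to a non-hub lies in the interior of at most two links
and accounts for fewer than $\gamma q$ other members.  Hence at most
$2\sqrt\gamma\,M=o(M')$ links are not clean.  A clean link is {\it usable} if
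its segment lies in at most $q^{2/3}$ members.  Every clean link of length at
least $2$ is usable.

\medskip
{\bf Claim 1:} {\it The number of usable links from one given hub to another is
$o(q)$, uniformly over pairs of hubs.}
At most $q^{2/3}$ of them are single edges.  Among the others whose length has a
given parity, let $A$ be a longest.  Let $A'$ be another, belonging to $Z'$.  If
$Z'$ avoids the interior of $A$, then $A\cup A'$ is an even cycle of length at
least $2|A'|$.  It has a pendant path of length $k+1-|A'|$ in $Z'$, which is
forbidden.  Since $A$ is clean, there are thus at most $2(\sqrt\gamma\,q+1)$
links of this parity.

\medskip
{\bf Claim 2:} {\it Let $B$ be a uniformly random link, ending at $v$, and let
$\delta\to0$.  Almost surely at least $\delta q$ usable links from $v$ are at
least as long as $B$.}
At most $2q^{1/3}$ edges at $v$ lie in more than $q^{2/3}$ members, so at most
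$2q^{2/3}$ members use two of these edges.  Hence at least $\mu(v)/2$ links from
$v$ are usable provided that they are clean.  Almost surely $B$ is clean, fewer
than $\mu(v)/4$ links from $v$ are not clean, and $\mu(v)\ge\sqrt\delta\,q$; the
last assertion is \eqref{tight}.  This settles the case where $B$ is a single
edge.  Otherwise, the reverse of $B$ is a usable link from $v$.  The conclusion
fails for fewer than $\delta q$ such links, which is a proportion at most
$\sqrt\delta$ of the links from $v$.

\medskip
{\bf A random process.}
Fix $J=\lceil72/\varepsilon\rceil$.  Choose a uniformly random link $B_0$, from
$w_0$ to $v_0$ in a member $Z$.  The process fails if $B_0$ is not clean.
Otherwise, let $Q_0$ be the other path from $w_0$ to $v_0$ in $Z$, let
$g_0=|B_0|$, and mark $w_0$ and $v_0$.

For $1\le j\le J$, the {\it candidates} at step $j$ are the usable links from
$v_{j-1}$ of length at least $g_{j-1}$.  Choose a candidate $A_j$ uniformly at
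random, and let $u_j$ be its last vertex.  The process fails if there is no
candidate or if one of the following occurs:
\begin{itemize}
\item[(i)] $u_j$ is marked or is joined to a marked hub by a link of $Z$;
\item[(ii)] the interior of $A_j$ meets the interior of $A_i$ for some $i<j$;
\item[(iii)] the interior of $A_j$ meets $Z$.
\end{itemize}
Otherwise, if $u_j\notin V(Z)$, then append $A_j$ to $Q_{j-1}$ to form $Q_j$,
and let $v_j=u_j$ and $g_j=0$.  If $u_j\in V(Z)$, then both links of $Z$ from
$u_j$ lie in $Q_{j-1}$, because every deleted link has marked endpoints.  Let
$B_j$ be the one leading toward $v_{j-1}$ along $Q_{j-1}$, let $v_j$ be its last
vertex, and let $g_j=|B_j|$.  Form $Q_j$ by adding $A_j$ and deleting the edges
and interior of $B_j$.  In both cases, mark $u_j$ and $v_j$.

Inductively, $Q_j$ is a path from $w_0$ to $v_j$ that contains
$A_1,\ldots,A_j$.  Since $|A_j|\ge g_{j-1}$, we also have $|Q_j|+g_j\ge k+2$.

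\medskip
{\bf The process almost surely succeeds.}
Say that a random object, possibly defined only on part of the probability
space, is {\it dominated} by a distribution if it falls with probability $o(1)$
into any set of measure $o(1)$ under that distribution.  Let $\pi$ be the
distribution of a pair $(Z,A)$ consisting of a uniform member of $\cZ$ and an
independent uniform link.  Let $\pi'$ be the resulting distribution of $(Z,v)$,
where $v$ is the first (equivalently, the last) vertex of $A$.  Thus
$\pi'(Z,v)=\mu(v)/(qM')$.  By \eqref{tight}, a uniformly random visit to a hub
is dominated by $\pi'$.

We prove by induction on $j$ that the process almost surely survives step $j$,
that $(Z,v_j)$ is dominated by $\pi'$, and that whenever $\delta\to0$ there are
almost surely at least $\delta q$ candidates at step $j+1$.  For $j=0$, this
follows from the preceding remark and Claim~2.  Let $j\ge1$.

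We first show that $(Z,A_j)$ is dominated by $\pi$.  Let $E$ be a set with
$\pi(E)\le\eta$, where $\eta>0$ and $\eta\to0$.  Consider the pairs $(Z,v)$ such
that $(Z,A)\in E$ for more than a proportion $\eta^{3/4}$ of the links $A$ from
$v$.  These pairs have $\pi'$-measure at most $\eta^{1/4}$.  Almost surely
$(Z,v_{j-1})$ is not among them and there are at least $\eta^{1/2}q$ candidates.
In that case $(Z,A_j)\in E$ with conditional probability at most $2\eta^{1/4}$,
as needed.

Almost all links are clean, so the pairs $(Z,A)$ in which $Z$ meets the interior
of $A$ have $\pi$-measure $o(1)$.  Hence (iii) has probability $o(1)$.  Only
$O(J)$ hubs are excluded by (i), and the earlier links $A_i$ are clean.  By
Claim~1, at most $\delta^2q$ candidates therefore cause (i) or (ii), for some
fixed function $\delta=\delta(k)$ tending to $0$.  Almost surely there are at
least $\delta q$ candidates, so the process almost surely survives step $j$.

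Now $(Z,u_j)$ is dominated by $\pi'$.  On the event $u_j\notin V(Z)$, the
remaining assertions follow from this and Claim~2, since all usable links from
$v_j$ are then candidates.  Consider the event $u_j\in V(Z)$.  Each visit has
$\pi'$-measure at most $1/M'$, and any $o(M')$ links start at $o(M')$ visits.
Hence $B_j$ is dominated by the uniform distribution on links.  The remaining
assertions now follow as they did for $B_0$.

\medskip
{\bf Counting paths.}
For large $k$, we can fix $B_0$ so that with probability at least $1/2$ the
process succeeds and has at least $q^{5/6}$ candidates at every step.  The
course of the process depends only on the segments underlying $A_1,\ldots,A_J$,
and each segment underlies at most $q^{2/3}$ candidates.  Hence each sequence of
segments in this event has probability at most $q^{-J/6}$, and there are at
least $q^{J/6}/2$ such sequences.

Each sequence yields a path of length at least $k+1$.  It is $Q_J$ if $g_J=0$,
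and otherwise it is $Q_J$ extended along all but one edge of $B_J$.  The
segments of this path between consecutive hubs that do not lie in $Z$ are
exactly $A_1,\ldots,A_J$, so each path arises from at most $2^JJ!$ sequences.
Since $q^{J/6}\ge k^{12}$, there are $\Omega(k^{12})$ paths of length at least
$k$.  This contradicts Lemma~\ref{quad}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the theorem fails for $\varepsilon$, then Corollary~\ref{block} provides
$2$-connected examples with $k\to\infty$ and $n\ge k^{1+\varepsilon/2}$.  By
Lemma~\ref{cover}, they satisfy $q(k+2)=\Omega(n)$, so
$q=\Omega(k^{\varepsilon/2})$.  This contradicts Theorem~\ref{few}.
\end{proof}

\end{document}
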